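\documentclass[12pt,letterpaper]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\cR}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\I}{\operatorname{Im}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\title[One virial identity for the 3d cubic NLS]
{Scattering and blow-up for the radial 3d cubic nonlinear Schr\"odinger
equation from one virial identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Holmer and Roudenko on radial $H^1$
solutions of $i\partial_t u+\Delta u+|u|^2u=0$ in $\cR^3$. If
$M[u]E[u]<M[Q]E[Q]$, where $Q$ is the ground state, then $u$ scatters when
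$\|u_0\|_{L^2}\|\nabla u_0\|_{L^2}<\|Q\|_{L^2}\|\nabla Q\|_{L^2}$, and it blows
up in finite time under the opposite strict inequality. We show that, after a
rescaling, the virial quantity with multiplier $x/(1+|x|)$ increases in the
first case and decreases in the second, with no error terms. In the first case
this bounds the global $L^4_tL^6_x$ norm explicitly, and scattering follows
from one Strichartz estimate. We need neither concentration compactness nor the
scattering criterion of Tao on which the proof of Dodson and Murphy rests.
\end{abstract}

\maketitle

\section{Introduction}

We study the focusing cubic nonlinear Schr\"odinger (NLS) equation
\begin{equation}
\label{E:NLS}
i\partial_t u+\Delta u+|u|^2u=0,\qquad u(x,0)=u_0(x)\in H^1(\cR^3).
\end{equation}
Write $\|\cdot\|_p$ for the norm of $L^p(\cR^3)$. The flow conserves the mass
and the energy,
$$
M[u]=\|u\|_2^2,\qquad E[u]=\frac12\|\nabla u\|_2^2-\frac14\|u\|_4^4 .
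$$
The scaling
\begin{equation}
\label{E:scaling}
u(x,t)\mapsto\lambda u(\lambda x,\lambda^2t),\qquad \lambda>0,
\end{equation}
maps solutions to solutions. It divides the mass by $\lambda$ and the lifespan
by $\lambda^2$, and it preserves $M[u]E[u]$, $\|u\|_2\|\nabla u\|_2$ and the
$L^4_tL^6_x$ norm.

Let $Q$ be the ground state, that is, the positive radial $H^1$ solution of
$-Q+\Delta Q+Q^3=0$. The soliton $e^{it}Q$ neither scatters nor blows up.
Holmer and Roudenko \cite[Theorem 1.1]{HR} proved that a radial solution with a
smaller value of $M[u]E[u]$ must do one or the other. Our aim is a simple proof
of their theorem, which we state together with the bounds that the proof gives.
Throughout, $c$ denotes an absolute constant that may change from line to line.

\begin{theorem}
\label{T:main}
Let $u_0\in H^1(\cR^3)$ be radial, and let $u$ be the solution of \eqref{E:NLS}
on its maximal interval of existence $I$. Assume $M[u]E[u]<M[Q]E[Q]$, and
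define $\delta\in(0,1]$ by
\begin{equation}
\label{E:delta}
M[u]\max\{E[u],0\}=(1-\delta^2)\,M[Q]E[Q].
\end{equation}
\begin{enumerate}
\item
\label{I:global}
If $\|u_0\|_2\|\nabla u_0\|_2<\|Q\|_2\|\nabla Q\|_2$, then $I=\cR$,
\begin{equation}
\label{E:bound}
\int_{\cR}\|u(t)\|_6^4\,dt\le c\,\delta^{-2},
\end{equation}
and there are $\phi_\pm\in H^1$ with
$\|u(t)-e^{it\Delta}\phi_\pm\|_{H^1}\to0$ as $t\to\pm\infty$.
\item
\label{I:blow-up}
If $\|u_0\|_2\|\nabla u_0\|_2>\|Q\|_2\|\nabla Q\|_2$, then $u$ blows up in
finite time in both time directions, and $|I|\le c\,\delta^{-4}M[u]^2$.
\end{enumerate}
\end{theorem}

The proof of scattering in \cite{HR} follows the concentration compactness and
rigidity method of Kenig-Merle \cite{KM}. The simplest earlier proof that we
know is that of Dodson-Murphy \cite{DM17}, and it is the closest to ours.
Following Ogawa-Tsutsumi \cite{OT}, they use a virial weight that is quadratic
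on a ball of radius comparable to $R$ and linear for $|x|>R$. They apply the
sharp Gagliardo-Nirenberg inequality to a cutoff of $u$, estimate the exterior
terms by the radial Sobolev inequality, and obtain
$$
\int_0^T\!\!\int_{|x|\le R}|u|^4\,dx\,dt\lesssim R+\frac{T}{R^2}.
$$
Because of the term $T/R^2$, this is not a global spacetime bound. It shows
that the solution leaves large balls along a sequence of times. Scattering then
comes from a criterion of Tao \cite{T04}, whose proof splits the Duhamel
integral into recent and distant past and uses the dispersive estimate, local
Strichartz bounds and a continuity argument. The resulting spacetime bounds
depend on the profile of $u_0$, while those of \cite{HR} are uniform but not
explicit.

We remove the term $T/R^2$, and with it this whole second stage. The term is
there because a linear weight yields no radial kinetic energy, so nothing is
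available to absorb the exterior errors. We use instead
\begin{equation}
\label{E:P}
\chi(x)=\frac1{1+|x|},\qquad P(t)=2\I\int\chi\,\bar u\;x\cdot\nabla u\,dx,
\end{equation}
for which radial solutions satisfy the exact identity
\begin{equation}
\label{E:virial}
P'(t)=4\|\nabla(\chi u)\|_2^2+2\|\chi^2u\|_2^2-\int(\chi^2+2\chi)|u|^4\,dx .
\end{equation}
The last integral exceeds $3\|\chi u\|_4^4$, which the ground state controls,
by at most $8\int|x||\chi u|^2|u|^2$. For radial functions this excess is at
most $M[u]\,\|\nabla(\chi u)\|_2^2$, and by \eqref{E:scaling} we may take
$M[u]$ as small as we please. In case \eqref{I:global} we thus get
$P'\gtrsim\|\nabla(\chi u)\|_2^2\gtrsim\|u\|_6^4$ at every time. Since $P$ is
bounded, $u\in L^4_tL^6_x$. In case \eqref{I:blow-up} the same identity gives
$P'\lesssim-(1+P^2)$, which cannot hold for long.

Several ingredients come from earlier work. Proving scattering from a monotone
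quantity goes back, for the defocusing NLS, to Lin-Strauss \cite{LS}. The
multiplier $x/(R+|x|)$ is familiar from local energy estimates for the wave
equation; see Rodnianski's appendix to \cite{St} and Metcalfe-Sogge \cite{MS}.
Applying the sharp inequality to $\chi u$ is taken from \cite{DM17}. Rewriting a
virial identity in terms of a weighted unknown, whose gradient then absorbs the
nonlinearity, is the method used for small odd solutions in one dimension by
Kowalczyk-Martel-Mu\~noz \cite{KMM} and Mart\'inez \cite{Mar}. Su-Zhao
\cite{SZ} absorb an exterior focusing term by a weighted Sobolev inequality in
an interaction Morawetz estimate for energy-critical minimal elements. Blow-up
by a nonlinear differential inequality for a localized virial quantity appears
in Boulenger-Himmelsbach-Lenzmann \cite{BHL}. The arctangent form of that step
is in Yang \cite{Y}, who proves $|I|\le C_\delta M[u]^2$ even without symmetry,
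by a considerably longer argument. What we add is the observation that
\eqref{E:virial} has a sign for all radial solutions below the threshold and
that it controls a scattering norm.

The paper is arranged as follows. In \S\ref{S:local} and \S\ref{S:ground} we
state the three results that we quote besides the Sobolev inequality: the local
theory, one Strichartz estimate, and the sharp Gagliardo-Nirenberg inequality.
In \S\ref{S:dichotomy} we prove \eqref{E:virial}, global existence and blow-up.
Scattering is proved in \S\ref{S:morawetz}, and \S\ref{S:extensions} records two
by-products.

\section{Local theory and a Strichartz estimate}
\label{S:local}

We use the following standard facts (see \cite[Chapters 4 and 5]{Caz}). For
$u_0\in H^1$, equation \eqref{E:NLS} has a unique solution $u\in C(I;H^1)$ on a
maximal open interval $I\ni0$. It conserves mass and energy, and it is radial
if $u_0$ is. At a finite endpoint of $I$ we have $\|\nabla u(t)\|_2\to\infty$.
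If $u_0\in H^2$, then $u\in C(I;H^2)\cap C^1(I;L^2)$. If $u_{n,0}\to u_0$ in
$H^1$ and $J\subset I$ is a compact interval, then the corresponding solutions
$u_n$ exist on $J$ for large $n$ and converge to $u$ in $C(J;H^1)$.

We also use the dual endpoint Strichartz estimate of Keel-Tao \cite{KT}: for
every interval $J$,
\begin{equation}
\label{E:Str}
\Big\|\int_Je^{-it\Delta}f(t)\,dt\Big\|_2\le c\,\|f\|_{L^2_t(J;L^{6/5}_x)} .
\end{equation}

\begin{proposition}[$H^1$ scattering]
\label{P:scatter}
Let $u$ solve \eqref{E:NLS} on $[0,\infty)$, with $\|u(t)\|_{H^1}\le B$ and
$\int_0^\infty\|u\|_6^4\,dt<\infty$. Then there is $\phi_+\in H^1$ with
$\|u(t)-e^{it\Delta}\phi_+\|_{H^1}\to0$ as $t\to+\infty$. The same holds for
negative times.
\end{proposition}

\begin{proof}
H\"older's inequality gives $\||u|^2u\|_{W^{1,6/5}}\le cB\|u\|_6^2$. By the
Duhamel formula and \eqref{E:Str}, for $0\le t_1<t_2$,
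$$
\|e^{-it_2\Delta}u(t_2)-e^{-it_1\Delta}u(t_1)\|_{H^1}
\le cB\Big(\int_{t_1}^{t_2}\|u\|_6^4\,dt\Big)^{1/2}.
$$
Hence $e^{-it\Delta}u(t)$ has a limit $\phi_+$ in $H^1$. Negative times are
treated in the same way.
\end{proof}

\section{The ground state and radial functions}
\label{S:ground}

Set $\kappa=\|Q\|_2\|\nabla Q\|_2$. Weinstein \cite{W} showed that $Q$
maximizes $\|f\|_4^4/(\|f\|_2\|\nabla f\|_2^3)$ over nonzero $f\in H^1$. Testing
the equation for $Q$ against $Q$ and $x\cdot\nabla Q$ gives
$\|Q\|_4^4=\frac43\|\nabla Q\|_2^2$. Therefore
\begin{equation}
\label{E:GN}
3\|f\|_4^4\le\frac4\kappa\,\|f\|_2\|\nabla f\|_2^3\quad\text{for }f\in H^1,
\qquad\text{and}\qquad M[Q]E[Q]=\frac{\kappa^2}6 .
\end{equation}

Write $r=|x|$. We need two classical pointwise bounds, due to Ni \cite{Ni} and
Strauss \cite{S} respectively. For radial $f\in H^1$ and $r>0$,
\begin{align}
\label{E:Ni}
4\pi\,r\,|f(r)|^2&\le\|\nabla f\|_2^2,\\
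\label{E:Strauss}
2\pi\,r^2|f(r)|^2&\le\|f\|_{L^2(|x|>r)}\|\nabla f\|_2 .
\end{align}
By density it is enough to check them for $f\in C_c^\infty$. They then follow
by applying the Cauchy-Schwarz inequality to
$$
|f(r)|\le\int_r^\infty s^{-1}\,|f'(s)|\,s\,ds
\qquad\text{and}\qquad
r^2|f(r)|^2\le2\int_r^\infty|f(s)||f'(s)|\,s^2\,ds .
$$

\section{Global existence versus blow-up}
\label{S:dichotomy}

The weight $\chi$ of \eqref{E:P} satisfies
\begin{equation}
\label{E:chi}
0<\chi\le1,\qquad r\chi=1-\chi,\qquad\nabla\chi=-\chi^2\,\frac xr .
\end{equation}
For a solution $u$, put
$$
y(t)=\kappa^{-1}\|u(t)\|_2\|\nabla u(t)\|_2 .
$$
From \eqref{E:chi} we have at once
\begin{equation}
\label{E:trivial}
|P|\le2\kappa y,\qquad\|\nabla(\chi u)\|_2\le\|\nabla u\|_2+\|u\|_2 .
\end{equation}

\begin{lemma}[Virial identity]
\label{L:virial}
If $u$ is a radial $H^1$ solution of \eqref{E:NLS} on $I$, then $P\in C^1(I)$
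and \eqref{E:virial} holds.
\end{lemma}

\begin{proof}
Both $P$ and the right side of \eqref{E:virial} are continuous functions of
$u(t)\in H^1$. The time-integrated identity therefore passes to limits in
$C(J;H^1)$, and by \S\ref{S:local} we may assume that
$u\in C(I;H^2)\cap C^1(I;L^2)$.

Let $b=\chi x$ and $h=\dv b=3\chi-r\chi^2=\chi^2+2\chi$. Both are bounded and
Lipschitz. The operator $A=b\cdot\nabla+\frac12h$ is skew-symmetric on $H^1$
for the pairing $\la f,g\ra=\int f\bar g$, and $P=2\I\la Au,u\ra$. Hence
$$
P'=4\I\la Au,\partial_tu\ra
=4\Rea\la\nabla Au,\nabla u\ra-4\Rea\la Au,|u|^2u\ra .
$$
The nonlinear term is
$$
4\Rea\la Au,|u|^2u\ra=\int\big(b\cdot\nabla|u|^4+2h|u|^4\big)=\int h|u|^4 .
$$
For the linear term, write
$\partial_kAu=A\partial_ku+(\partial_kb)\cdot\nabla u+\frac12(\partial_kh)u$
and note that $\Rea\la A\partial_ku,\partial_ku\ra=0$. Since $u$ is radial,
$$
\sum_{j,k}\partial_kb_j\,\partial_ju\,\partial_k\bar u
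=(\chi-r\chi^2)|\nabla u|^2=\chi^2|\nabla u|^2 .
$$
Thus
$$
4\Rea\la\nabla Au,\nabla u\ra
=\int\big(4\chi^2|\nabla u|^2+2(1+\chi)\nabla\chi\cdot\nabla|u|^2\big).
$$
Subtract from this the expansion
$$
4\|\nabla(\chi u)\|_2^2
=\int\big(4\chi^2|\nabla u|^2+4\chi\nabla\chi\cdot\nabla|u|^2+4\chi^4|u|^2\big).
$$
By \eqref{E:chi}, $(1-\chi)\nabla\chi=-\chi^3x$ and $\dv(\chi^3x)=3\chi^4$. So
the difference equals
$$
\int\big(-2\chi^3x\cdot\nabla|u|^2-4\chi^4|u|^2\big)=2\int\chi^4|u|^2,
$$
which proves \eqref{E:virial}.
\end{proof}

The next lemma is the usual trapping argument of \cite{KRRT,HR}.

\begin{lemma}[Trapping]
\label{L:trap}
Let $u$ and $\delta$ be as in Theorem \ref{T:main}. If $y(0)<1$, then $I=\cR$
and $y(t)\le1-\delta/2$ for all $t$. If $y(0)>1$, then for all $t\in I$,
\begin{equation}
\label{E:negative}
y(t)>1\qquad\text{and}\qquad
4\|\nabla u\|_2^2-3\|u\|_4^4\le-2\delta^2\|\nabla u\|_2^2 .
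\end{equation}
\end{lemma}

\begin{proof}
By \eqref{E:GN} and \eqref{E:delta},
$3y^2-2y^3\le6\kappa^{-2}M[u]E[u]\le1-\delta^2$. Equivalently,
$$
(1-y)^2(1+2y)\ge\delta^2 .
$$
So the continuous function $y$ never takes the value $1$. If $y<1$, then
$3(1-y)^2\ge\delta^2$, whence $y\le1-\delta/2$. In particular $u$ is bounded in
$H^1$, and $I=\cR$. If $y>1$, then
$$
6E[u]\le(1-\delta^2)\frac{\kappa^2}{M[u]}\le(1-\delta^2)\|\nabla u\|_2^2,
$$
and \eqref{E:negative} follows from
$4\|\nabla u\|_2^2-3\|u\|_4^4=12E[u]-2\|\nabla u\|_2^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}\eqref{I:blow-up}]
The hypotheses, $\delta$ and $|I|/M[u]^2$ are invariant under
\eqref{E:scaling}, so we may assume that
$$
M[u]=m:=\frac{\kappa\delta^2}{\kappa+14}.
$$
Since $y>1$, we have $m\le\kappa y\le\kappa y^2=m\kappa^{-1}\|\nabla u\|_2^2$.
Hence, by \eqref{E:trivial},
$$
4\|\nabla(\chi u)\|_2^2+2\|\chi^2u\|_2^2
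\le4\|\nabla u\|_2^2+8\kappa y+6m
\le\Big(4+\frac{14m}\kappa\Big)\|\nabla u\|_2^2 .
$$
Next, $3-(\chi^2+2\chi)=(1-\chi)(3+\chi)\le4r$, and \eqref{E:Ni} gives
$4\int r|u|^4\le m\|\nabla u\|_2^2$. Inserting these bounds in
\eqref{E:virial} and using \eqref{E:negative}, we find
$$
P'\le\Big(-2\delta^2+\frac{14m}\kappa+m\Big)\|\nabla u\|_2^2
=-\delta^2\|\nabla u\|_2^2 .
$$
Now $m\|\nabla u\|_2^2=\kappa^2y^2\ge\max\{\kappa^2,\frac14P^2\}
\ge\frac18(4\kappa^2+P^2)$, and so
$$
\frac d{dt}\arctan\frac P{2\kappa}=\frac{2\kappa P'}{4\kappa^2+P^2}
\le-\frac{\kappa\delta^2}{4m}.
$$
The range of the arctangent has length $\pi$. Therefore
$|I|\le4\pi m/(\kappa\delta^2)=c\,\delta^{-4}m^2$.
\end{proof}

\section{A global Morawetz estimate}
\label{S:morawetz}

We first check that the leading term of \eqref{E:virial} controls the $L^6$
norm on all of $\cR^3$, in spite of the decay of $\chi$.

\begin{lemma}[Removing the weight]
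\label{L:L6}
For radial $f\in H^1$,
$$
\|f\|_6^4\le c\,\|f\|_{H^1}^2\,\|\nabla(\chi f)\|_2^2 .
$$
\end{lemma}

\begin{proof}
Let $G=\|\nabla(\chi f)\|_2$. For $r\le1$ we have $|f|\le2|\chi f|$, so
$\int_{|x|\le1}|f|^6\le cG^6$ by the Sobolev inequality. For $r\ge1$, apply
\eqref{E:Ni} and \eqref{E:Strauss} to $\chi f$ and multiply the results. Since
$\chi$ is decreasing, $\|\chi f\|_{L^2(|x|>r)}\le\chi(r)\|f\|_2$, and we obtain
$$
8\pi^2r^3\chi(r)^4|f(r)|^4\le\chi(r)\|f\|_2\,G^3 .
$$
As $r\chi(r)\ge\frac12$, this gives $|f(r)|^4\le\|f\|_2G^3$, and hence
$\int_{|x|\ge1}|f|^6\le\|f\|_2^3G^3$. Altogether
$\|f\|_6^4\le c\,(G^2+\|f\|_2^2)\,G^2$, and $G\le\|\nabla f\|_2+\|f\|_2$.
\end{proof}

\begin{theorem}[Morawetz estimate]
\label{T:morawetz}
Let $0<\epsilon<1$, and let $u$ be a radial $H^1$ solution of \eqref{E:NLS}
with $y(t)\le1-\epsilon$ on an interval $J$. Then
$$
\int_J\|u(t)\|_6^4\,dt\le c\,\epsilon^{-2}.
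$$
\end{theorem}

\begin{proof}
The statement is scale invariant and is trivial for $u=0$, so we may assume
that
$$
M[u]=m:=\frac{\kappa\epsilon}{\kappa+4}.
$$
Let $G(t)=\|\nabla(\chi u(t))\|_2$. By \eqref{E:chi},
$$
\chi^2+2\chi-3\chi^4=\chi(1-\chi)(2+3\chi+3\chi^2)\le8r\chi^2 .
$$
Thus \eqref{E:virial} gives
$$
P'\ge4G^2-3\|\chi u\|_4^4-8\int r|\chi u|^2|u|^2 .
$$
By \eqref{E:trivial}, $\|\chi u\|_2\,G\le\kappa y+m$. Applying \eqref{E:GN} and
\eqref{E:Ni} to $\chi u$, we get
$$
3\|\chi u\|_4^4\le\Big(4y+\frac{4m}\kappa\Big)G^2,
\qquad
8\int r|\chi u|^2|u|^2\le\frac2\pi\,mG^2\le mG^2 .
$$
Consequently, on $J$,
$$
P'\ge\Big(4\epsilon-\frac{4m}\kappa-m\Big)G^2=3\epsilon\,G^2 .
$$
Since $|P|\le2\kappa$, integration yields
$\int_JG^2\,dt\le4\kappa/(3\epsilon)$. Finally,
$\|u\|_{H^1}^2\le m+\kappa^2/m\le c/\epsilon$ on $J$, and Lemma \ref{L:L6}
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}\eqref{I:global}]
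By Lemma \ref{L:trap}, $u$ is global and bounded in $H^1$, with
$y\le1-\delta/2$. Theorem \ref{T:morawetz} with $J=\cR$ and
$\epsilon=\delta/2$ gives \eqref{E:bound}. Proposition \ref{P:scatter} then
gives scattering in both time directions.
\end{proof}

\section{Extensions}
\label{S:extensions}

The uniform $L^5_{t,x}$ bound implicit in \cite{HR} now becomes explicit.
H\"older's inequality gives $\|u\|_5^5\le\|u\|_3\|u\|_6^4$, and
$\|u\|_3^2\le\|u\|_2\|u\|_6\le c\kappa y$. So in case \eqref{I:global},
$$
\int_{\cR}\int_{\cR^3}|u|^5\,dx\,dt
\le c\,\Big(1-\frac{M[u]E[u]}{M[Q]E[Q]}\Big)^{-1}.
$$
We do not claim that this dependence is optimal.

Theorem \ref{T:morawetz} makes no assumption on the energy. With Proposition
\ref{P:scatter}, it shows that every radial solution on $[0,\infty)$ with
$\limsup_{t\to+\infty}y(t)<1$ scatters forward in time. This recovers a special
case of a criterion of Duyckaerts-Roudenko \cite{DR}.

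Our argument depends on radial symmetry through \eqref{E:virial}, \eqref{E:Ni}
and \eqref{E:Strauss}. For nonradial data, scattering is due to
Duyckaerts-Holmer-Roudenko \cite{DHR}, with a second proof by Dodson-Murphy
\cite{DM18}, and finite-time blow-up is due to Yang \cite{Y}.

\end{document}
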